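\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{parskip}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{restated}{Theorem 1.2}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Riesz Bases of Exponentials\\for General Additive Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place two continuous probability measures on complementary coordinate subspaces, and let $\rho$ be their average. We show that if both measures have Riesz bases of exponentials and one of them has compact support, then $\rho$ has a Riesz basis of exponentials. The measures may be different, may be singular, and may overlap at the origin. This removes the symmetry and the non-overlapping hypotheses from a theorem of Lai, Liu and Prince. We also show that Fourier frames for the components do not suffice, even in the symmetric non-overlapping case, and even when one component is a unit interval.
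\end{abstract}

\section{Introduction}

Fourier series expand the functions on an interval in the exponentials $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, and one may ask for such expansions with respect to any probability measure $\mu$ on $\R^d$. The measure is called \textit{spectral}, \textit{Riesz-spectral} or \textit{frame-spectral} if some system $E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$ is, respectively, an orthonormal basis, a Riesz basis or a frame for $L^2(\mu)$. In the second case $\Lambda$ is a \textit{Riesz spectrum}.

The three classes are distinct. Spectral sets were introduced by Fuglede \cite{Fug}, and Jorgensen and Pedersen \cite{JP} found that the middle-fourth Cantor measure is spectral. Every finite union of intervals has a Riesz basis of exponentials \cite{KN}, although few are spectral. Every bounded set of positive measure has a Fourier frame, but Kozma, Nitzan and Olevskii \cite{KNO} constructed one with no Riesz basis. Disks and triangles are now known to be further examples \cite{OC,Wan}.

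Our subject is the behavior of these classes under the addition of measures that live on different subspaces. A measure is \textit{continuous} if it has no atoms.

\begin{definition}
For continuous Borel probability measures $\mu$ on $\R^n$ and $\nu$ on $\R^m$, the \textit{additive measure} with \textit{components} $\mu$ and $\nu$ is
\[
\rho=\tfrac12(\mu\times\delta_0+\delta_0\times\nu),
\]
and $L^2(\rho)$ is the \textit{additive space}. It is \textit{symmetric} if $\mu=\nu$, and \textit{overlapping} if both supports contain the origin.
\end{definition}

Lev \cite{Lev} proved that $\rho$ is frame-spectral when both components are, and the converse is in \cite[Theorem 4.1]{LLP}. Spectrality does not pass from the components to $\rho$. For two unit intervals it depends on their positions, in a way that has been fully determined \cite{LLP,ALZ,KW,Lu}. Mao and Wu \cite{MW} showed that it also fails for the interval $[0,2]$ paired with the middle-fourth Cantor measure.

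For Riesz bases, the main result is due to Lai, Liu and Prince \cite[Theorem 1.1]{LLP}: if $\mu$ is a compactly supported Riesz-spectral measure on $\R$ and $0\notin\operatorname{supp}\mu$, then the symmetric additive measure is Riesz-spectral. Their proof also allows two measures that avoid the origin and share a Riesz spectrum. They left the overlapping case open, and showed that a Riesz spectrum of $\rho$ never projects onto Riesz spectra of both components. Lai and Sheynis \cite{LS} later studied bases made of finitely many translates of one spectrum, and ruled out the natural candidates of this kind for two crossing intervals.

We show that no relation between the components is needed, and that their positions do not matter.

\begin{theorem}\label{th_main}
Let $\mu$ and $\nu$ be continuous Riesz-spectral measures on $\R^n$ and $\R^m$, at least one of which has compact support. Then the additive measure $\rho$ is Riesz-spectral.
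\end{theorem}

The proof is in Section 3. There we also replace compact support by any one of three conditions on one component: a finite first moment, absolute continuity, or spectrality.

For example, the measure of Mao and Wu is Riesz-spectral, and so is the additive measure of any two spectral Cantor measures, whatever their dimensions and positions. The special case of two unit intervals answers Question 2 of \cite{LLP}.

In view of Lev's theorem, one might hope that frames for the components are already enough. This would give a characterization, since they are necessary. Our second result shows that it is false.

\begin{theorem}\label{th_frames}
There is a compact set $S\subset\R$ of positive measure with the following property. Let $\mu$ be normalized Lebesgue measure on a translate of $S$, and let $\nu$ be normalized Lebesgue measure on a translate of $S$ or of $[0,1]$. Then $\rho$ is frame-spectral but not Riesz-spectral.
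\end{theorem}

The proof is in Section 4. It is not enough to take a set with no Riesz basis, because such a set can be a component of a Riesz-spectral additive measure (Remark \ref{rem_converse}). The translation technique of \cite{KNO} does not apply directly either, since moving one component changes the Riesz spectra of $\rho$. We keep from \cite{KNO} the plan of placing finer and finer pieces near one point, and combine a trace estimate in the manner of Landau \cite{Landau} with a random choice of the pieces.

Section 2 fixes notation, Sections 3 and 4 contain the two proofs, and Section 5 collects consequences and open questions.

\section{Preliminaries and definitions}

Inner products are linear in the first variable. We write $\widehat w(\xi)=\int w(x)e^{-2\pi i\xi\cdot x}\,dx$, and $\delta_\lambda$ for the standard unit vectors of $\ell^2$.

\begin{definition}
A family $\{f_\lambda\}$ in a Hilbert space $H$ is a \textit{Riesz basis} if its \textit{synthesis operator} $Vc=\sum c_\lambda f_\lambda$ is a bounded invertible map of $\ell^2$ onto $H$. It is a \textit{$K$-Riesz basis}, where $K\ge1$, if in addition
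\[
K^{-1}\|c\|^2\le\|Vc\|^2\le K\|c\|^2\qquad(c\in\ell^2).
\]
\end{definition}

A $K$-Riesz basis is a frame with bounds $K^{-1}$ and $K$, that is, $K^{-1}I\le VV^*\le KI$. Its \textit{dual basis} $\{g_\lambda\}$ is defined by $V^{-1}f=(\ang{f,g_\lambda})_\lambda$ and is again a $K$-Riesz basis. In particular $\|g_\lambda\|^2\le K$, and both $f_\lambda$ and $g_\lambda$ tend weakly to zero along any sequence of distinct indices. See \cite{Chr} for these facts.

Since $\mu$ and $\nu$ are continuous, $\rho$ gives no mass to the origin. Restriction to the two subspaces is therefore an isomorphism
\[
L^2(\rho)\cong L^2(\mu)\oplus L^2(\nu),\qquad e_{(a,b)}\mapsto(e_a,e_b),
\]
and we work in the direct sum from now on. This shows that the weights $\frac12$ play no role. The spaces $L^2(\mu)$ and $L^2(\nu)$ are infinite dimensional, so their Riesz spectra are countably infinite.

\section{Proof of Theorem \ref{th_main}}

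We prove the following more detailed statement. It contains Theorem \ref{th_main}, because the components may be interchanged.

\begin{theorem}\label{th_detail}
Let $\mu$ and $\nu$ be continuous Riesz-spectral measures, and let $A$ be any Riesz spectrum of $\mu$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\int|y|\,d\nu(y)<\infty$;
\item $\nu$ is absolutely continuous;
\item $\nu$ is spectral.
\end{enumerate}
Then there are a Riesz spectrum $B$ of $\nu$, vectors $s,t\in\R^m$, and a Riesz spectrum
\[
\Lambda\subset A\times\bigl(B\cup(B+s)\cup(B+t)\bigr)
\]
of $\rho$, in which each point of $A$ occurs two or three times as a first coordinate.
\end{theorem}

Here is the idea, for compactly supported $\nu$. If we had the vectors $(e_a,0)$, $a\in A$, we could complete them to a basis by pairing each $e_b$ with its own $e_a$. We will produce $(e_a,0)$ approximately, from a cycle of $2N$ frequencies. Each step of the cycle shifts a point of $B$ by about $1/N$. The main effects of these shifts accumulate to a quantity of size $1$. The errors are almost orthogonal, so they add up to only $N^{-1/2}$, and a Neumann series removes them.

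\subsection{Two shifts}

Fix a Riesz spectrum $B$ of $\nu$; in case (c), take $E(B)$ to be orthonormal. Let $E(B)$ be a $K$-Riesz basis with dual basis $\{g_b\}$. Norms and inner products of functions are taken in $L^2(\nu)$. The coefficient of $e_b$ in the expansion of $e_{b+s}$ is
\[
k_b(s)=\ang{e_{b+s},g_b}=\int e_s\,e_b\overline{g_b}\,d\nu .
\]

\begin{lemma}\label{lem_limit}
There is a sequence $(b_l)$ of distinct points of $B$ such that $k_{b_l}$ converges pointwise to a continuous nonconstant function $k$ with $k(0)=1$. In cases (b) and (c), $k$ has a zero.
\end{lemma}

\begin{proof}
The functions $e_b\overline{g_b}$ are bounded in $L^2(\nu)$, so they converge weakly to some $h$ along a sequence of distinct points $b_l$. Then $k(s)=\int e_sh\,d\nu$ is continuous, and $k(0)=1$. If $k$ were constant, uniqueness of Fourier transforms would give $h\,d\nu=\delta_0$. This is impossible since $\nu$ is continuous.

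In case (c) we have $g_b=e_b$, so $k(s)=\int e_s\,d\nu$ vanishes at the difference of any two distinct points of $B$.

In case (b), write $d\nu=w\,dy$, and choose a bounded set $F$ of positive measure on which $w$ is bounded away from zero. The lower frame bound, applied to $e_x\one_F/w$, gives a constant $c>0$ with
\[
\sum_{b\in B}|\widehat{\one_F}(b-x)|^2\ge c\qquad(x\in\R^m).
\]
The set $B$ is uniformly discrete, because $\|e_{b-b'}-1\|^2\ge2/K$ for $b\ne b'$. All derivatives of $\widehat{\one_F}$ are in $L^2(\R^m)$, so Sobolev's inequality on unit cubes gives $\sum_{j\in\Z^m}\sup_{j+[0,1]^m}|\widehat{\one_F}|^2<\infty$. Hence there is an $r$ such that, for every $x$, the terms with $|b-x|>r$ contribute less than $c$. Every closed ball of radius $r$ therefore meets $B$.

We can thus find $b_l'\in B$ with $0<|b_l'-b_l|\le3r$. After passing to a subsequence, $b_l'-b_l\to s_*$. Since $k_{b_l}(b_l'-b_l)=0$,
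\[
|k_{b_l}(s_*)|\le\sqrt K\,\|e_{s_*}-e_{b_l'-b_l}\|\to0,
\]
and so $k(s_*)=0$.
\end{proof}

The next lemma is the only place where the alternatives (a)--(c) are needed.

\begin{lemma}\label{lem_shifts}
For $0<\eta<1$ there are $s,t\in\R^m$ with $k(s)\ne0$ such that $\kappa=k(t)/k(s)$ and $\theta=|\kappa-1|$ satisfy
\begin{equation}\label{eq_shifts}
0<\theta\le\eta,\qquad\|e_t-e_s\|^2\le\eta\theta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $k$ has a zero, and let $s_*$ be a zero closest to the origin. Take $s\ne s_*$ on the segment $[0,s_*]$, so close to $s_*$ that $\|e_t-e_s\|\le\eta$ for all $t\in[s,s_*]$. Then $k(s)\neq0$. As $t$ moves from $s$ to $s_*$, the quantity $|k(t)/k(s)-1|$ moves continuously from $0$ to $1$. Choose $t$ where it equals $\eta$.

If $k$ has no zero, then (a) holds by Lemma \ref{lem_limit}. Choose $s_*$ with $k(s_*)\ne1$, and cut $[0,s_*]$ into $M$ equal segments. One of them, say $[s,t]$, has $|k(t)-k(s)|\ge|k(s_*)-1|/M$. On $[0,s_*]$ the function $k$ is uniformly continuous, and $|k|$ is bounded above and away from zero. Hence $\theta\ge c/M$ with $c>0$ independent of $M$, and $\theta\to0$ as $M\to\infty$. On the other hand,
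\[
M\|e_t-e_s\|^2=\int4M\sin^2(\pi s_*\cdot y/M)\,d\nu(y)\to0,
\]
because the integrand tends to zero and is at most $4\pi|s_*\cdot y|$. Any large $M$ gives \eqref{eq_shifts}.
\end{proof}

Fix $\eta=1/(1000K)$, take $s,t,\kappa,\theta$ from the lemma, and put
\[
\phi=e_t-\kappa e_s,\qquad N=\lfloor1/(2\theta)\rfloor .
\]
By \eqref{eq_shifts},
\begin{equation}\label{eq_phi}
\|\phi\|^2\le2\|e_t-e_s\|^2+2\theta^2\le4\eta\theta .
\end{equation}
We have $\frac14\le N\theta\le\frac12$. Expanding $\kappa^N=(1+(\kappa-1))^N$ gives
\[
|\kappa^N-1|\ge N\theta-\bigl((1+\theta)^N-1-N\theta\bigr)\ge1+2N\theta-e^{N\theta}.
\]
The function $1+2x-e^x$ is concave and exceeds $\frac15$ at $x=\frac14$ and at $x=\frac12$. Also $(1+\theta)^N\le e^{1/2}$. Therefore
\begin{equation}\label{eq_kappa}
|\kappa^N-1|\ge\tfrac15,\qquad|\kappa|^l\le2\quad(0\le l\le N).
\end{equation}

\subsection{A sparse subset of the spectrum}

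For $B'\subset B$, define $\Phi,\Psi:\ell^2(B')\to L^2(\nu)$ and $Q':L^2(\nu)\to\ell^2(B')$ by
\[
\Phi x=\sum_{b\in B'}x_b\,\phi e_b,\qquad\Psi x=\sum_{b\in B'}x_b\,e_se_b,\qquad Q'f=(\ang{f,g_b})_{b\in B'} .
\]
These operators are bounded, and $\|\Psi\|^2\le K$. The following is a standard gliding hump selection.

\begin{lemma}\label{lem_sparse}
For every $\varepsilon>0$ there is an infinite set $B'\subset B$, with $B\setminus B'$ infinite, such that
\[
\|Q'\Psi-k(s)I\|\le\varepsilon,\qquad\|Q'\Phi\|\le\varepsilon,\qquad\|\Phi\|^2\le\|\phi\|^2+\varepsilon .
\]
\end{lemma}

\begin{proof}
We choose $B'$ as a subsequence of $(b_l)$. Consider the matrices of
\[
Q'\Psi-k(s)I,\qquad Q'\Phi,\qquad\Phi^*\Phi-\|\phi\|^2I .
\]
Their diagonal entries are $k_b(s)-k(s)$, $k_b(t)-\kappa k_b(s)$ and $0$. All three tend to zero along $(b_l)$. Their off-diagonal entries are $\ang{e_se_b,g_{b'}}$, $\ang{\phi e_b,g_{b'}}$ and $\ang{\phi e_b,\phi e_{b'}}$. By weak convergence, these tend to zero when one index is fixed and the other runs along $(b_l)$.

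We can therefore pick the points of $B'$ one at a time so that, in each matrix, the entry in position $(p,q)$, $p,q\ge1$, has modulus at most $\varepsilon2^{-p-q}$. Each matrix then has norm at most $\varepsilon$. Skipping at least one $b_l$ at every step makes $B\setminus B'$ infinite.
\end{proof}

\subsection{The Riesz basis}

\begin{proof}[Proof of Theorem \ref{th_detail}]
Take $B'$ from Lemma \ref{lem_sparse}, with a number $0<\varepsilon\le\eta\theta$ to be specified at the end. Let $\mathcal I=\N\times(\Z/N\Z)$, and enumerate without repetition
\[
A=\{a_{i,j}\}_{(i,j)\in\mathcal I},\qquad B'=\{b_{i,j}\}_{(i,j)\in\mathcal I},\qquad B\setminus B'=\{p_i\}_{i\in\N}.
\]
We identify $\ell^2(A)$ and $\ell^2(B')$ with $\ell^2(\mathcal I)$. Let $\Lambda$ consist of the points
\begin{equation}\label{eq_Lambda}
(a_{i,j},\,b_{i,j}+t),\qquad(a_{i,j+1},\,b_{i,j}+s),\qquad(a_{i,0},\,p_i).
\end{equation}
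We show that the synthesis operator of this family is invertible. This also implies that the points \eqref{eq_Lambda} are distinct.

\textbf{Step 1}: We write down the synthesis operator.

Let $x,y\in\ell^2(\mathcal I)$ and $z\in\ell^2(\N)$ be the coefficients of the three types of points in \eqref{eq_Lambda}. Define the unitary $\sigma\delta_{i,j}=\delta_{i,j+1}$, the isometry $\iota\delta_i=\delta_{i,0}$, and $\Pi z=\sum z_ie_{p_i}$. Put $v=y+\kappa x$. The first component of the linear combination has coefficient vector
\[
u=x+\sigma y+\iota z=(I-\kappa\sigma)x+\sigma v+\iota z
\]
in the Riesz basis $E(A)$. Since $e_t=\phi+\kappa e_s$, the second component is
\[
f=\Phi x+\Psi v+\Pi z .
\]
It suffices to prove that the bounded map $(x,y,z)\mapsto(u,f)$ is invertible.

\textbf{Step 2}: We eliminate the first component.

Since $\sigma^N=I$ and $\kappa^N\ne1$, the operator $I-\kappa\sigma$ has the inverse
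\[
D=\frac1{1-\kappa^N}\sum_{l=0}^{N-1}\kappa^l\sigma^l .
\]
The isometries $\sigma^l\iota$, $0\le l<N$, have orthogonal ranges. So \eqref{eq_kappa} gives
\begin{equation}\label{eq_D}
\|D\|\le10N,\qquad\|D\iota\|\le10\sqrt N .
\end{equation}
The change of variables $(x,y,z)\mapsto(u,v,z)$ is invertible, with $x=D(u-\sigma v-\iota z)$. In the new variables,
\[
f=\Phi Du+X(v,z),\qquad X(v,z)=(\Psi-\Phi D\sigma)v+(\Pi-\Phi D\iota)z .
\]
It remains to prove that $X$ is an invertible map onto $L^2(\nu)$.

\textbf{Step 3}: We invert $X$.

Let $Q''f=(\ang{f,g_{p_i}})_{i\in\N}$. The pair $(Q',Q'')$ is an isomorphism of $L^2(\nu)$ onto $\ell^2(\mathcal I)\oplus\ell^2(\N)$, and $Q'\Pi=0$, $Q''\Pi=I$. In these coordinates $X=X_0+X_1$, where
\[
X_0=\begin{pmatrix}k(s)I&0\\Q''(\Psi-\Phi D\sigma)&I-Q''\Phi D\iota\end{pmatrix},\quad
X_1=\begin{pmatrix}Q'\Psi-k(s)I-Q'\Phi D\sigma&-Q'\Phi D\iota\\0&0\end{pmatrix}.
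\]
By \eqref{eq_phi} and Lemma \ref{lem_sparse}, $\|\Phi\|^2\le5\eta\theta$. Together with \eqref{eq_D} and $\|Q''\|^2\le K$, this gives the key estimate
\[
\|Q''\Phi D\iota\|^2\le K\cdot5\eta\theta\cdot100N\le250K\eta=\tfrac14 .
\]
Thus the diagonal blocks of $X_0$ have inverses of norm at most $|k(s)|^{-1}$ and $2$. The lower left block has norm at most $\sqrt K(\sqrt K+10N)$. Hence $X_0$ is invertible and $\|X_0^{-1}\|\le C$, where $C$ depends only on $K$, $N$ and $k(s)$.

By Lemma \ref{lem_sparse} and \eqref{eq_D}, $\|X_1\|\le(1+20N)\varepsilon$. The numbers $K$, $N$ and $k(s)$ were fixed before $\varepsilon$, so we may require $C(1+20N)\varepsilon<1$. Then $X$ is invertible, and $E(\Lambda)$ is a Riesz basis.
\end{proof}

\section{Proof of Theorem \ref{th_frames}}

The set $S$ will be an interval together with a sequence of thin random pieces. If there were a Riesz basis, deleting the late pieces would create linear dependences in it. We show that one such dependence is nearly concentrated on a bounded number of frequencies. A combination of so few exponentials is small on a thin random set, and this contradicts the lower Riesz bound.

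\subsection{Diffuse sets}

\begin{definition}
A measurable set $R\subset[0,2]$ is \textit{$(\varepsilon,\eta)$-diffuse} if there is a measurable function $w$ with $0\le w\le\varepsilon\one_{[0,2]}$ and $\sup_{\xi\in\R}|\widehat{\one_R}(\xi)-\widehat w(\xi)|\le\eta$.
\end{definition}

The empty set is diffuse. Other examples come from a familiar estimate for random trigonometric polynomials.

\begin{lemma}\label{lem_random}
Let $I\subset[0,2]$ be a closed interval, $0<\varepsilon<1$ and $\eta>0$. There is a finite union $J\subset I$ of closed intervals with $\sup_\xi|\widehat{\one_J}(\xi)-\varepsilon\widehat{\one_I}(\xi)|\le\eta$.
\end{lemma}

\begin{proof}
Cut $I$ into $M$ equal closed intervals. Keep the $j$th one when $Y_j=1$, where the $Y_j\in\{0,1\}$ are independent with mean $\varepsilon$. The supremum is then at most $2\|p\|_\infty/M$, where $p(x)=\sum_{j=1}^M(Y_j-\varepsilon)e^{2\pi ijx}$. Independence gives $\mathbb E|p(x)|^4\le3M^2$, so some outcome has $\int_0^1|p|^4\le3M^2$. As $p^2$ has at most $2M$ terms, the Cauchy--Schwarz inequality gives $\|p\|_\infty^4\le2M\int_0^1|p|^4\le6M^3$. Now take $M$ large.
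\end{proof}

\subsection{A lower bound for Riesz constants}

To treat all positions of the components at once, we allow phases. For $S,T\subset[0,2]$, a \textit{twisted system} is a countable family
\[
(\omega_\lambda e_{a_\lambda},\ \omega'_\lambda e_{b_\lambda})\in L^2(S)\oplus L^2(T),\qquad a_\lambda,b_\lambda\in\R,\quad|\omega_\lambda|=|\omega'_\lambda|=1 .
\]
Here the norms are taken with respect to Lebesgue measure.

\begin{proposition}\label{prop_lower}
Let $K\ge2$, $r\ge1$ and $\beta>0$, and put $\varepsilon=1/(128K^2)$. There is an $\eta=\eta(K,r,\beta)>0$ with the following property. Let $S=S_0\cup R$ and $T=T_0\cup R'$ be disjoint unions in $[0,2]$ such that
\begin{enumerate}
\item each of $S_0,T_0$ contains $[0,1]$ and is a union of at most $r$ intervals;
\item $R$ and $R'$ are $(\varepsilon,\eta)$-diffuse, and $|R|\ge\beta$.
\end{enumerate}
Then no twisted system is a $K$-Riesz basis for $L^2(S)\oplus L^2(T)$.
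\end{proposition}

\begin{proof}
Suppose that there is one, with synthesis operator $V$. For a bounded real function $w$ supported in $[0,2]$, define the self-adjoint operator $G_w$ on $\ell^2$ by
\[
\ang{G_wc,c}=\int\Bigl|\sum_\lambda c_\lambda\omega_\lambda e_{a_\lambda}\Bigr|^2w\,dx .
\]
Its entries have modulus $|\widehat w(a_\lambda-a_{\lambda'})|$. Define $G'_w$ in the same way from $\omega'_\lambda$ and $b_\lambda$, and write $G_F$ for $G_{\one_F}$. We have $\|G_{[0,1]}\|\le K$, and $G_{[1,2]}$ is conjugate to $G_{[0,1]}$ by a diagonal unitary. The same holds for $G'$, so
\begin{equation}\label{eq_Gw}
\|G_w\|,\ \|G'_w\|\le2K\|w\|_\infty .
\end{equation}
The upper frame bound for $(e_\xi\one_{[0,1]},0)$ gives $\sum_\lambda|\widehat{\one_{[0,1]}}(a_\lambda-\xi)|^2\le K$. Since $|\widehat{\one_{[0,1]}}|\ge2/\pi$ on $[-\frac12,\frac12]$, and the second component behaves in the same way,
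\begin{equation}\label{eq_count}
\#\{\lambda:a_\lambda\in I\}\le3K,\qquad\#\{\lambda:b_\lambda\in I\}\le3K
\end{equation}
for every closed interval $I$ of length one.

\textbf{Step 1}: We isolate the linear dependences on $S_0$ and $T_0$.

Let $P$ be the restriction map onto $L^2(S_0)\oplus L^2(T_0)$, and put
\[
G_0=(PV)^*PV=G_{S_0}+G'_{T_0}.
\]
The operator $PV(PV)^*$ lies between $K^{-1}I$ and $KI$. Hence the spectrum of $G_0$ is contained in $\{0\}\cup[K^{-1},K]$. If $Z$ is the orthogonal projection onto $\ker G_0$, then for every $d\ge1$,
\begin{equation}\label{eq_gap}
\|(I-G_0/K)^d-Z\|\le(1-K^{-2})^d .
\end{equation}

\textbf{Step 2}: We show that $\tau=\sup_\lambda\|Z\delta_\lambda\|^2$ is at least $\beta/(6K^3)$.

For $f\in L^2(R)$ put $Uf=V^*(f,0)$, so that $\|U\|^2\le K$. The vector $c=V^{-1}(f,0)$ lies in $\ker G_0$. Therefore
\[
\|f\|^2=\ang{Uf,c}=\ang{ZUf,c}\le\sqrt K\,\|ZUf\|\,\|f\| .
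\]
For $f_\xi=e_\xi\one_R$ this gives $\|ZUf_\xi\|^2\ge\beta/K$.

Let $L$ be a positive integer, and let $W$ be the coordinate projection onto the indices with $|a_\lambda|\le L$. By \eqref{eq_count} there are at most $6KL$ of them. Plancherel's theorem, applied in each coordinate, gives
\[
\int_\R\|ZWUf_\xi\|^2\,d\xi=\|ZWU\|_{HS}^2\le K\|ZW\|_{HS}^2\le6K^2L\tau,
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. The coordinates of $Uf_\xi$ have modulus $|\widehat{\one_R}(a_\lambda-\xi)|$, so
\begin{align*}
\int_{-L}^L\|(I-W)Uf_\xi\|^2\,d\xi
&=\int_\R|\widehat{\one_R}(u)|^2\,\#\{\lambda:|a_\lambda|>L,\ |a_\lambda-u|\le L\}\,du\\
&\le3K\int_\R|\widehat{\one_R}(u)|^2\bigl(1+\min(|u|,2L)\bigr)\,du .
\end{align*}
The last expression is $o(L)$ as $L\to\infty$, by dominated convergence. Now integrate
\[
\beta/K\le\|ZUf_\xi\|^2\le2\|ZWUf_\xi\|^2+2\|(I-W)Uf_\xi\|^2
\]
over $[-L,L]$. We obtain $2L\beta/K\le12K^2L\tau+o(L)$, which proves the claim.

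\textbf{Step 3}: We find a concentrated vector close to $\ker G_0$.

Fix $\lambda$ with $\|Z\delta_\lambda\|^2\ge\beta/(7K^3)$, and put
\[
z=\frac{Z\delta_\lambda}{\|Z\delta_\lambda\|},\qquad z'=\frac{(I-G_0/K)^d\delta_\lambda}{\|Z\delta_\lambda\|}.
\]
By \eqref{eq_gap}, we can choose $d=d(K,\beta)\ge1$ so that $\|z-z'\|\le1/(2K)$.

We use Young's inequality for kernels \cite[Theorem 0.3.1]{Sogge}: if every row and every column of a matrix has $\ell^q$ norm at most $C$, then the matrix maps $\ell^{p_1}$ to $\ell^{p_2}$ with norm at most $C$, whenever $1\le p_1\le p_2\le\infty$ and $1/p_1-1/p_2=1-1/q$.

Both $|\widehat{\one_{S_0}}(u)|$ and $|\widehat{\one_{T_0}}(u)|$ are at most $\min(2,r/|u|)$. By \eqref{eq_count}, for each $q>1$ the rows and columns of $I-G_0/K$ are bounded in $\ell^q$ by a constant depending only on $K$, $r$ and $q$. Take $1-1/q=1/(3d)$ and apply Young's inequality $d$ times, starting from $\ell^1$. This gives
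\begin{equation}\label{eq_conc}
\|z'\|_{\ell^{3/2}}\le M,\qquad M=M(K,r,\beta).
\end{equation}

\textbf{Step 4}: We test this vector on $R$ and $R'$.

Let $G_1=V^*V-G_0=G_R+G'_{R'}$, so that $0\le G_1\le KI$. Since $G_0z=0$, we have $\|G_1^{1/2}z\|=\|Vz\|\ge K^{-1/2}$. Hence $\|G_1^{1/2}z'\|\ge\frac12K^{-1/2}$, that is,
\begin{equation}\label{eq_low}
\ang{G_1z',z'}\ge\frac1{4K}.
\end{equation}
Let $w$ and $w'$ be the functions that make $R$ and $R'$ diffuse, and write $G_1=G_w+G'_{w'}+\Delta$. By \eqref{eq_Gw} and $\|z'\|\le2$,
\[
\ang{(G_w+G'_{w'})z',z'}\le16K\varepsilon=\frac1{8K}.
\]
The operator $\Delta=G_{\one_R-w}+G'_{\one_{R'}-w'}$ has norm at most $4K$ on $\ell^2$. Its entries are at most $2\eta$ in modulus, so it has norm at most $2\eta$ from $\ell^1$ to $\ell^\infty$. By the Riesz--Thorin theorem, its norm from $\ell^{3/2}$ to $\ell^3$ is at most $(2\eta)^{1/3}(4K)^{2/3}$. With \eqref{eq_conc} we get
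\[
\ang{G_1z',z'}\le\frac1{8K}+(32K^2\eta)^{1/3}M^2 .
\]
This contradicts \eqref{eq_low} once $\eta$ is small enough in terms of $K$, $r$ and $\beta$.
\end{proof}

\subsection{Construction of the set}

\begin{proof}[Proof of Theorem \ref{th_frames}]
Let $F_0=[0,1]$ and $I_j=[2-2^{1-j},2-2^{-j}]$ for $j\ge1$. We define sets $F_j$ and numbers $\eta_j>0$ inductively. Suppose that $F_{j-1}$ is a union of $r_j$ closed intervals. Choose
\[
0<\varepsilon_j\le\frac1{128(j+1)^2}\quad\text{with}\quad\varepsilon_j\le\frac{\eta_i}2\ \text{ for all }1\le i<j,
\]
and put
\[
\beta_j=2^{-j-1}\varepsilon_j,\qquad\eta_j=\min\{\beta_j,\ \eta(j+1,r_j,\beta_j)\}.
\]
Lemma \ref{lem_random} gives a finite union $J_j\subset I_j$ of closed intervals with
\[
\sup_\xi|\widehat{\one_{J_j}}(\xi)-\varepsilon_j\widehat{\one_{I_j}}(\xi)|\le\eta_j/2 .
\]
Let $F_j=F_{j-1}\cup J_j$. The set $S=\{2\}\cup\bigcup_jF_j$ is compact.

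Taking $\xi=0$ above gives $\beta_j\le|J_j|\le2^{1-j}\varepsilon_j$. Hence $\sum_{l>j}|J_l|\le\eta_j/2$. It follows that $S\setminus F_{j-1}$ is $(\varepsilon_j,\eta_j)$-diffuse and has measure at least $\beta_j$.

Let $T$ be $S$ or $[0,1]$. We apply Proposition \ref{prop_lower} with $K=j+1$ and $S_0=F_{j-1}$, taking $T_0=F_{j-1}$ in the first case and $T_0=[0,1]$ in the second. It shows that no twisted system is a $(j+1)$-Riesz basis for $L^2(S)\oplus L^2(T)$. Since $j$ is arbitrary, no twisted system is a Riesz basis.

Now let $\mu$ and $\nu$ be the normalized Lebesgue measures on $S+x_0$ and $T+y_0$. Translating each component back gives an isomorphism of $L^2(\rho)$ onto $L^2(S)\oplus L^2(T)$. It sends $e_{(a,b)}$ to $(e^{2\pi iax_0}e_a,\ e^{2\pi iby_0}e_b)$, so it carries any system of exponentials to a twisted system. Thus $\rho$ is not Riesz-spectral.

Finally, $E(\frac12\Z)$ is a frame for both components, since each lives in an interval of length two. So $\rho$ is frame-spectral by Lev's theorem \cite{Lev} quoted in the introduction.
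\end{proof}

\section{Remarks and open questions}

\begin{remark}
Theorem \ref{th_main} extends to more components. Let $V_1,\dots,V_r$ be linearly independent subspaces of $\R^d$, and let $\mu_j$ be a compactly supported continuous Riesz-spectral measure on $V_j$. Then $\frac1r(\mu_1+\dots+\mu_r)$ is Riesz-spectral. Indeed, a linear change of variables makes the $V_j$ coordinate subspaces, and we add one measure at a time.
\end{remark}

\begin{remark}
Continuity cannot be dropped; compare the law of pure types in \cite{HLL}. If a measure has an atom, the upper frame bound for the indicator of that atom forces every Fourier frame to be finite. So the sum of a finitely supported component and a continuous one has no Fourier frame.
\end{remark}

\begin{remark}
By \cite[Theorem 1.2]{LLP}, at most one of the two projections of a Riesz spectrum of $\rho$ is a Riesz spectrum of its component. Theorem \ref{th_detail} shows that this bound is attained for every pair of compactly supported continuous Riesz-spectral measures, and that the good projection can be prescribed.
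\end{remark}

\begin{remark}\label{rem_converse}
The converse of Theorem \ref{th_main} is false. Let $\mu$ be normalized Lebesgue measure on the set $S$ constructed above. By Theorems \ref{th_main} and \ref{th_frames}, $\mu$ is not Riesz-spectral. But if $\nu$ is normalized Lebesgue measure on $[0,2]\setminus S$, then $\{(j/2,j/2):j\in\Z\}$ is a Riesz spectrum of $\rho$, because $L^2(S)\oplus L^2([0,2]\setminus S)=L^2[0,2]$. With Theorem \ref{th_frames}, this shows that the Riesz-spectrality of $\rho$ is not determined by which of the three classes its components belong to.
\end{remark}

Theorem \ref{th_detail} leaves one case untreated, which does not arise for the compactly supported measures of \cite{LLP}.

\textbf{Question 1:} Is $\rho$ Riesz-spectral when the components are continuous and Riesz-spectral, but neither is absolutely continuous, spectral, or of finite first moment?

Our construction chooses the two coordinates of each frequency independently. This freedom is lost when the subspaces are linearly dependent.

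\textbf{Question 2:} Let three distinct lines through the origin in $\R^2$ each carry a compactly supported singular continuous Riesz-spectral measure. Must the sum be Riesz-spectral?

\end{document}
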